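\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE A short proof of Godsil's conjecture on the\\[4pt]
edge-connectivity of graphs in association schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph is equiarboreal if all of its edges lie in equally many spanning trees.
Sun, Yang and Xu [arXiv:2512.22977] proved that a connected $k$-regular
equiarboreal graph has edge-connectivity $k$, and that for $k\geq 11$ each of its
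minimum edge cuts isolates a vertex. This settled a 1981 conjecture of Godsil on
association schemes. We deduce both statements from one inequality, obtained by
adding up the currents that cross a cut. No network transformations or enumeration
of small cuts are needed, and the condition $k\geq 11$ is weakened to $k\geq 6$.
The same inequality shows that for $k\geq 13$ every non-trivial edge cut has at
least $2k-2$ edges.

\smallskip
\noindent{\bf Keywords:} Equiarboreal graph; Edge-connectivity; Association scheme;
Resistance distance; Transfer current

\noindent{\bf AMS Classification:} 05C40, 05C50, 05E30
\end{abstract}

\section{Introduction}

A graph is \emph{equiarboreal} if all of its edges lie in equally many spanning
trees. Edge-transitive graphs are the obvious examples, and Godsil \cite{godsil}
found many others. By a theorem of Kirchhoff, the proportion of spanning trees of a
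connected graph $G$ that use an edge $uv$ is the \emph{resistance distance}
$\Omega_G(u,v)$ \cite{kr}, that is, the effective resistance between $u$ and $v$
when every edge is a unit resistor. Equiarboreal graphs can therefore be studied by
electrical methods. For instance, Zhou, Bu and Lai \cite{zbl} used resistances to
show that these graphs are uniformly dense.

Godsil's examples come from the following structure.

\begin{defn}
A (symmetric) \emph{association scheme} is a family of non-zero symmetric
$(0,1)$-matrices $A_0=I,A_1,\dots,A_d$ whose sum is the all-ones matrix and whose
linear span is closed under multiplication. Its \emph{colour classes} are the
graphs with adjacency matrices $A_1,\dots,A_d$.
\end{defn}

Colour classes are regular, because each $A_i^2$ has constant diagonal.

\begin{thm}[Godsil \cite{godsil}]\label{thm:godsil}
The colour classes of an association scheme are equiarboreal.
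\end{thm}

The \emph{edge-connectivity} $\lambda(G)$ is the least number of edges whose
deletion disconnects $G$. Godsil observed that a connected equiarboreal graph with
$n$ vertices and $m$ edges has $\lambda(G)\geq m/(n-1)$. For a $k$-regular graph
this is slightly more than $k/2$. For colour classes he predicted the value $k$.

\begin{conj}[Godsil \cite{godsil}]\label{conj}
If $G$ is a connected colour class of degree $k$ in an association scheme, then
$\lambda(G)=k$.
\end{conj}

Brouwer and Haemers \cite{bh} proved this for distance-regular graphs, and Brouwer
and Koolen \cite{bk} showed that those graphs even have vertex-connectivity $k$.
Further results and a survey are given by Kodalen and Martin \cite{km}. The
conjecture was settled by Sun, Yang and Xu \cite[Theorem 1.4]{syx}. They proved
that $\lambda(G)=k$ for every connected $k$-regular equiarboreal graph, and that
for $k\geq 11$ every cut with $k$ edges isolates a vertex. Their proof, the only
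earlier one we know of, bounds the resistance across a cut edge by reducing $G$ to
a network on four vertices. It then excludes certain stars and double stars from
the cut, and treats the degrees $3,4,5,6,7$ and $k\geq 8$ separately. We give a
short proof of their theorem, with $6$ in place of $11$.

\begin{thm}\label{thm:main}
Every connected $k$-regular equiarboreal graph $G$ with $k\geq 1$ satisfies
$\lambda(G)=k$. If $k\geq 6$, then every edge cut of size $k$ consists of the edges
at one vertex.
\end{thm}

Together with Theorem \ref{thm:godsil}, this gives Conjecture \ref{conj}.

From \cite{syx} we keep the idea of comparing the common resistance $r<2/k$ of the
edges with local lower bounds. The difference is that we bound the current in each
edge of the cut separately. Send a unit current between the ends of an edge $e$ of
a cut $C$. The edge $e$ carries $r$, and we show that no other edge of $C$ carries
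more than $r/2$. The whole current has to cross $C$, so
\[
1\leq r+(|C|-1)\frac r2<\frac{|C|+1}{k},
\]
and hence $|C|\geq k$. The edges disjoint from $e$ obey a stronger bound, which
determines the minimum cuts.

Section \ref{sec:pre} collects the standard facts that we need. Section
\ref{sec:main} contains the proof and a further application, and Section
\ref{sec:con} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. From now on $G$ is a connected $k$-regular graph on
$n\geq2$ vertices. For a partition of $V(G)$ into non-empty sets $A$ and $B$, the
\emph{edge cut} $[A,B]$ is the set of edges between $A$ and $B$. It is
\emph{non-trivial} if $|A|,|B|\geq 2$. Every disconnecting set of edges contains an
edge cut, so $\lambda(G)$ is the least size of an edge cut. Two edges \emph{meet}
if they have a common end, and are \emph{disjoint} otherwise.

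Write $\one_A$ and $\one_u$ for the indicator vectors of a vertex set $A$ and a
vertex $u$. For an edge $e$ directed from $u$ to $v$, put $b_e=\one_u-\one_v$.
The edges of a cut $[A,B]$ under discussion are always directed from $A$ to $B$,
and the other edges are directed arbitrarily. The Laplacian of $G$ is
$L=\sum_{e\in E(G)}b_eb_e^T$, so
\begin{equation}\label{eq:form}
z^TLz=k\,z^Tz-2\sum_{pq\in E(G)}z_pz_q .
\end{equation}
Let $W$ be the space of vectors in $\mathbb R^{V(G)}$ whose entries sum to zero,
and let $L^+$ be the Moore--Penrose inverse of $L$. Since $G$ is connected, $L$ has
image $W$ and is positive definite on $W$. Thus
\[
\ip{z}{z'}=z^TL^+z'
\]
is an inner product on $W$. The symbol $\|\cdot\|$ always denotes its norm, so that
$\Omega_G(u,v)=\|\one_u-\one_v\|^2$. Note that
\begin{equation}\label{eq:dual}
\ip{z}{Lh}=z^Th\qquad\text{for all } z\in W \text{ and } h\in\mathbb R^{V(G)}.
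\end{equation}
The number $\ip{b_e}{b_f}$ is the \emph{transfer current} \cite{bp,lp}: it is the
current along $f$ when a unit current enters at the tail of $e$ and leaves at its
head.

The only result quoted in the proof of Theorem \ref{thm:main} is the following.

\medskip
\noindent\textbf{Kirchhoff's formula} (see \cite[Section 4.2]{lp}). The proportion
of the spanning trees of $G$ that contain an edge $e=uv$ is
$\Omega_G(u,v)=\|b_e\|^2$.
\medskip

The next three lemmas are standard. They are special cases of Foster's theorem,
conservation of current and Dirichlet's principle, respectively.

\begin{lem}\label{lem:r}
If $G$ is equiarboreal, then $\|b_e\|^2$ has the same value $r$ for all edges $e$,
and $0<r<2/k$.
\end{lem}
\begin{proof}
Each spanning tree contains $n-1$ of the $kn/2$ edges, so Kirchhoff's formula gives
$\|b_e\|^2=2(n-1)/(kn)$ for every $e$.
\end{proof}

\begin{lem}\label{lem:cut}
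If $C=[A,B]$ is an edge cut and $e\in C$, then $\sum_{f\in C}\ip{b_e}{b_f}=1$.
\end{lem}
\begin{proof}
The number $b_f^T\one_A$ is $1$ for $f\in C$ and $0$ for all other edges. Hence
$L\one_A=\sum_{f\in C}b_f$, and by \eqref{eq:dual} the sum in question equals
$b_e^T\one_A=1$.
\end{proof}

\begin{lem}\label{lem:cs}
Every non-zero $z\in W$ satisfies $\|z\|^2\geq (z^Tz)^2/(z^TLz)$.
\end{lem}
\begin{proof}
By \eqref{eq:dual}, this is the Cauchy--Schwarz inequality
$\ip{z}{Lz}^2\leq\|z\|^2\|Lz\|^2$.
\end{proof}

\section{Main results}\label{sec:main}

In this section $G$ is a connected $k$-regular equiarboreal graph, and $r$ is the
constant of Lemma \ref{lem:r}. We first bound the transfer currents in a cut.

\begin{lem}\label{lem:key}
Let $e$ and $f$ be distinct edges of an edge cut.
\begin{itemize}
\item[\rm(i)] If $e$ and $f$ meet, then $\ip{b_e}{b_f}\leq r/2$.
\item[\rm(ii)] If $e$ and $f$ are disjoint, then $\ip{b_e}{b_f}\leq 2r/(k+2)$.
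\end{itemize}
\end{lem}
\begin{proof}
Put $z=b_e-b_f$. Since $\|b_e\|^2=\|b_f\|^2=r$, we have
\[
\ip{b_e}{b_f}=r-\tfrac12\|z\|^2 .
\]

(i) The two edges cross the cut in the same direction, so their common end cancels
and $z=\one_p-\one_q$ for distinct vertices $p$ and $q$. If $pq$ is an edge, then
$\|z\|^2=r$. If not, then $z^TLz=2k$ by \eqref{eq:form}, and Lemma \ref{lem:cs}
gives $\|z\|^2\geq 4/(2k)>r$. In both cases $\ip{b_e}{b_f}\leq r/2$.

(ii) Here the non-zero entries of $z$ are $1,1,-1,-1$. Only four pairs of them have
opposite signs, so $z^TLz\leq 4k+8$ by \eqref{eq:form}. Lemmas \ref{lem:cs} and
\ref{lem:r} give
\[
\tfrac12\|z\|^2\geq\frac{8}{4k+8}=\frac{2}{k+2}>\frac{kr}{k+2}=r-\frac{2r}{k+2}.
\qedhere
\]
\end{proof}

Adding these bounds over a cut gives the inequality on which everything else rests.

\begin{thm}\label{thm:ineq}
Let $C$ be an edge cut of $G$, let $e\in C$, and let $t(e)$ be the number of edges
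of $C$ that are disjoint from $e$. Then
\begin{equation}\label{eq:main}
|C|>k-1+\frac{k-2}{k+2}\,t(e).
\end{equation}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:cut} and \ref{lem:key},
\[
1\leq r+\bigl(|C|-1-t(e)\bigr)\frac r2+t(e)\,\frac{2r}{k+2}
 =\frac r2\Bigl(|C|+1-\frac{k-2}{k+2}\,t(e)\Bigr).
\]
Now multiply by $2/r$ and use $2/r>k$.
\end{proof}

\subsection{Minimum edge cuts}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=1$, then $G=K_2$ and there is nothing to prove. If $k\geq 2$, then
\eqref{eq:main} shows that every edge cut has more than $k-1$ edges. The edges at a
vertex form a cut of size $k$, so $\lambda(G)=k$.

Now let $k\geq 6$ and let $C=[A,B]$ have $k$ edges. Since $(k-2)/(k+2)\geq 1/2$,
inequality \eqref{eq:main} gives $t(e)\leq 1$ for all $e\in C$. Suppose that $C$
contains disjoint edges $uv$ and $u'v'$, where $u,u'\in A$. Then every other edge
of $C$ meets both of them, and so is $uv'$ or $u'v$. This gives $|C|\leq 4$, a
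contradiction. Hence the edges of $C$ meet pairwise. A cut contains no triangle, so
they all pass through one vertex. As there are $k$ of them, they are all the edges
at that vertex.
\end{proof}

With Theorem \ref{thm:godsil} we obtain Godsil's conjecture in the following form.

\begin{cor}
A connected colour class of degree $k$ in an association scheme has
edge-connectivity $k$. If $k\geq 6$, each of its minimum edge cuts isolates a
vertex.
\end{cor}

\subsection{Non-trivial edge cuts for $k\geq 13$}

The proof of the main theorem is complete. We add one more consequence of
\eqref{eq:main}, which determines the second smallest size of a cut when the degree
is large.

\begin{thm}\label{thm:restricted}
If $k\geq 13$, then the least size of a non-trivial edge cut of $G$ is $2k-2$.
\end{thm}
\begin{proof}
A cut with a side of two vertices has at least $2k-2$ edges, with equality when
the two are adjacent. Let $C=[A,B]$ be a smallest non-trivial cut and suppose that
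$|C|\leq 2k-3$. Then $|A|,|B|\geq 3$. Write $d(w)$ for the number of edges of $C$
at a vertex $w$. Moving $w$ to the other side gives a non-trivial cut of size
$|C|+k-2d(w)$, so $d(w)\leq\lfloor k/2\rfloor$.

For $e=uv\in C$, inequality \eqref{eq:main} and the assumption $|C|-k+1\leq k-2$
give
\[
|C|+1-d(u)-d(v)=t(e)<\Bigl(1+\frac{4}{k-2}\Bigr)\bigl(|C|-k+1\bigr)\leq |C|-k+5 .
\]
Thus $d(u)+d(v)\geq k-3$.

Choose a vertex $u$ with $d(u)$ positive and as small as possible, take an edge
$uv\in C$, and put $y=d(v)$. Then $(k-3)/2\leq y\leq\lfloor k/2\rfloor$, and
$y(k-3-y)$ is decreasing on this interval. The $y$ neighbours of $v$ across the cut
lie on one side, and each is on at least $d(u)$ edges of $C$. Therefore
\[
|C|\geq y\,d(u)\geq y(k-3-y)\geq\lfloor k/2\rfloor\bigl(\lceil k/2\rceil-3\bigr).
\]
The last expression is $(k-1)(k-5)/4$ for odd $k$ and $k(k-6)/4$ for even $k$. For
$k\geq 13$ it is at least $2k-2$, a contradiction.
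\end{proof}

\section{Conclusions}\label{sec:con}

The theorem of Sun, Yang and Xu, and with it Godsil's conjecture, follows from
conservation of current and the Cauchy--Schwarz inequality applied to the
difference of two edge vectors. Some condition on $k$ is needed in the second part
of Theorem \ref{thm:main}, since cycles of length at least four have non-trivial
minimum cuts. We do not claim that the thresholds $6$ and $13$ are best possible.
Our argument concerns edge cuts only, and does not decide Brouwer's conjecture
\cite{brouwer} that a connected colour class of degree $k$ has vertex-connectivity
$k$.

\end{document}
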